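\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage,hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\MD}{MD}
\DeclareMathOperator{\diag}{diag}
\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\bp}{\mathbf p}
\newcommand{\csr}{\varrho}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{hypothesis}[equation]{Hypothesis}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\title{An elementary computation of reflexive hull discriminants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the formula of Chan, Gaddis, Won, and Zhang for the reflexive hull discriminant of a quantum generalized Weyl algebra. It uses only a grading and linear algebra, and it removes their coprimality hypothesis. The same two lemmas reprove their existence theorem for skew polynomial rings, with an explicit formula, and lead to their cancellation theorem over an arbitrary field.
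\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}
\label{sec0}

Discriminants restrict the automorphisms of a noncommutative algebra \cite{CPWZ1,CPWZ2} and can force it to be cancellative \cite{BZ}. If an algebra $A$ is finite but not free over its center $Z$, the discriminant is replaced by an ideal $\MD(A/Z)$, which may be difficult to describe. Chan, Gaddis, Won, and Zhang \cite{CGWZ1} showed that the double duals of $\MD(A/Z)$ and $\MD(A/Z)A$ are often principal. Their generators are the \emph{reflexive hull discriminant} $\csr(A/Z)$ and its \emph{extended} version $\bar\csr(A/Z)$ [Definition \ref{def1.1}].

The central computation in \cite{CGWZ1} concerns the following case of Bavula's construction \cite{Ba}. All algebras are over a field $\kk$ of arbitrary characteristic.

\begin{definition}
\label{def0.1}
Let $q_1,\dots,q_m\in\kk^\times$ be roots of unity, and let $\sigma_i$ be the automorphism $t\mapsto q_it$ of $\kk[t]$. Let $h_1,\dots,h_m\in\kk[t]$ be nonzero, with $\sigma_j(h_i)=h_i$ for $j\neq i$. The associated \emph{quantum generalized Weyl algebra} (\emph{quantum GWA}) $W$ of degree $m$ has generators $t,x_1,y_1,\dots,x_m,y_m$ and relations
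\begin{gather*}
x_it=q_itx_i,\qquad y_it=q_i^{-1}ty_i,\qquad x_iy_i=h_i,\qquad y_ix_i=\sigma_i^{-1}(h_i),\\
[x_i,x_j]=[y_i,y_j]=[x_i,y_j]=0\qquad (i\neq j).
\end{gather*}
We write $n$ for the order of the group $\langle q_1,\dots,q_m\rangle$, which is the least common multiple of the orders of the $q_i$.
\end{definition}

\begin{theorem}[Theorem \ref{thm2.2}]
\label{thm0.2}
A quantum GWA $W$ has rank $n^2$ over its center $Z$. Both $\csr(W/Z)$ and $\bar\csr(W/Z)$ exist, and up to units they equal $t^{n^2(n-1)}$.
\end{theorem}

For $m=1$ this is \cite[Theorem 0.6]{CGWZ1}, and for $q_i$ of pairwise coprime orders it is \cite[Theorem 0.8(1)]{CGWZ1}. The proof given there finds the discriminant on some open subsets of $\operatorname{Spec}Z$ and extends it across their complement. This requires a presentation of $Z$, the normality of $Z$ (from Serre's criterion), the Cohen--Macaulay property of $W$ (from homological results on filtered Ore extensions), and the theory of reflexive sheaves.

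We keep the open subsets and replace all of these ingredients by one identity. For $m=1$ it reads
\begin{equation}
\label{E0.2.1}\tag{E0.2.1}
W=W[x^{-1}]\cap W[y^{-1}].
\end{equation}
It holds because inverting $x$ adds nothing to $W$ in nonnegative degrees, and inverting $y$ adds nothing in nonpositive degrees. Given such an identity, a reflexive hull is just an intersection of localizations [Lemma \ref{lem1.3}]. In each localization the matrix of the trace form has one nonzero entry in every row and column [Lemma \ref{lem1.4}]. We never need generators for $Z$, which is why coprimality plays no role.

The other family treated in \cite{CGWZ1} yields to the same two lemmas.

\begin{definition}
\label{def0.3}
Let $\bp=(p_{ij})$ be an $r\times r$ matrix over $\kk^\times$ with $p_{ii}=1=p_{ij}p_{ji}$. The \emph{skew polynomial ring} $\kk_\bp[x_1,\dots,x_r]$ is defined by the relations $x_jx_i=p_{ij}x_ix_j$. If all $p_{ij}$ are roots of unity, we let $f_i$ be the least positive exponent with which $x_i$ occurs in a central monomial.
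\end{definition}

\begin{theorem}[Theorem \ref{thm3.1}]
\label{thm0.4}
Let $A=\kk_\bp[x_1,\dots,x_r]$ with all $p_{ij}$ roots of unity, and let $w$ be its rank over its center $Z$. Both $\csr(A/Z)$ and $\bar\csr(A/Z)$ exist, and up to units they equal $\prod_{i=1}^r x_i^{w(f_i-1)}$.
\end{theorem}

The existence of $\bar\csr(A/Z)$ is \cite[Theorem 0.2]{CGWZ1}, where it is proved using homologically homogeneous rings. The existence of $\csr(A/Z)$ and formulas for both invariants are asked about in \cite[Question 4.7]{CGWZ1}. The integers $f_i$ come from \cite{CGWZ2}, in whose terminology the answer is the $w$th power of the ozone Jacobian.

Finally, recall that $A$ is \emph{cancellative} if every algebra $D$ with $D[Y]\cong A[X]$ is isomorphic to $A$.

\begin{theorem}[Theorem \ref{thm4.2}]
\label{thm0.5}
A tensor product of finitely many quantum GWAs, each with $n>1$, is cancellative.
\end{theorem}

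This is \cite[Theorem 0.8(2)]{CGWZ1}, without coprimality and without the assumptions $\operatorname{char}\kk=0$ and $h_i\notin\kk$ that are made in its proof.

\begin{remark}
\label{rem0.6}
The ingredients of our argument have precedents.
\begin{enumerate}
\item Levitt and Yakimov \cite[Section 5]{LY} computed discriminants of algebras that are free over a central subalgebra by passing to mixed quantum tori; see also \cite[Section 6.4]{BY} and \cite{NTY}. Lemma \ref{lem1.4} is a variant of the monomial calculation in \cite[Proposition 2.8]{CPWZ2}.
\item Identities like \eqref{E0.2.1} are familiar from upper cluster algebras. Huang, L\^e, and Yakimov \cite{HLY} use intersections of mixed quantum tori, in place of homological methods, to obtain maximal orders and their traces.
\item Lemma \ref{lem1.3}(2) imitates the description of the double dual of a lattice over a Krull domain \cite[Chapter VII, \S4.2]{Bo}.
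\item Section \ref{sec4} follows the discriminant method of Bell and Zhang \cite{BZ}, with a degree argument in the style of \cite{AEH}.
\end{enumerate}
The simplification comes from applying the intersection to the discriminant ideal itself. None of the results just cited is used in our proofs.
\end{remark}

Section \ref{sec1} contains the definitions and the two lemmas. Theorems \ref{thm0.2}, \ref{thm0.4}, and \ref{thm0.5} are deduced in Sections \ref{sec2}, \ref{sec3}, and \ref{sec4}, respectively.

\section{Discriminants, reflexive hulls, and localization}
\label{sec1}

Let $A$ be a domain that is a finitely generated module over its center $Z$. Let $K$ be the fraction field of $Z$, put $A_K=A\otimes_ZK$, and let $w=\dim_KA_K$. For $a\in A_K$, let $\tr(a)\in K$ be the trace of left multiplication by $a$. For $0\neq s\in Z$, a subscript $s$ denotes localization at the powers of $s$, taken inside $A_K$. The center of $A_s$ is $Z_s$. We write $M^\vee=\Hom_Z(M,Z)$.

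\begin{definition}[{\cite[Definition 1.2]{CPWZ2}, \cite[Definitions 1.3 and 3.1]{CGWZ1}}]
\label{def1.1}
Suppose that $\tr(A)\subseteq Z$ and that $A$ is a reflexive $Z$-module. Let $p,v$ be positive integers.
\begin{enumerate}
\item The ideal $\MD_v(A/Z)$ of $Z$ is generated by all $\det(\tr(a_ib_j))_{i,j=1}^v$ with $a_i,b_j\in A$. Put $I=\MD_v(A/Z)^p$.
\item If $I^{\vee\vee}=dZ$ with $d\in Z$, we write $\csr^{[p]}_v(A/Z)=d$.
\item If $(IA)^{\vee\vee}=dA$ with $d\in A$ normal, we write $\bar\csr^{[p]}_v(A/Z)=d$.
\end{enumerate}
The elements in (2) and (3) are defined up to units of $Z$ and $A$, respectively. When $p=1$ and $v=w$, we write simply $\MD$, $\csr$, and $\bar\csr$.
\end{definition}

The determinant in (1) is multilinear and alternating in the $a_i$ and in the $b_j$, so these may be taken from any generating set of the module $A$. Hence $\MD_v$ is finitely generated and commutes with localization. If $A$ has a $Z$-basis $\{e_i\}$, then $\MD_v$ is generated by the $v\times v$ minors of the \emph{Gram matrix} $(\tr(e_ie_j))$. For $v>w$ we have $\MD_v=0$, so both discriminants exist and are zero.

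Let $M$ be a finitely generated $Z$-submodule of $A$. Elements of $M^\vee$ extend uniquely to linear forms on $KM$, and by clearing denominators we see that they span the dual space of $KM$. Therefore
\begin{equation}
\label{E1.1.1}\tag{E1.1.1}
M^{\vee\vee}=\{a\in KM\mid \varphi(a)\in Z\text{ for all }\varphi\in M^\vee\}.
\end{equation}

\begin{hypothesis}
\label{hyp1.2}
The domain $A$ is module-finite over its center $Z$, and $S$ is a nonempty set of nonzero elements of $Z$ such that
\begin{enumerate}
\item $A=\bigcap_{s\in S}A_s$, and
\item $A_s$ is free over $Z_s$ for every $s\in S$.
\end{enumerate}
\end{hypothesis}

\begin{lemma}
\label{lem1.3}
Assume Hypothesis \ref{hyp1.2}.
\begin{enumerate}
\item $Z=\bigcap_sZ_s$ and $\tr(A)\subseteq Z$.
\item If $M\subseteq A$ is a finitely generated $Z$-module and every $M_s$ is free over $Z_s$, then $M^{\vee\vee}=\bigcap_sM_s$. In particular, $A$ is reflexive.
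\item Let $I$ be a finitely generated ideal of $Z$ with every $I_s$ principal. If $d\in Z$ and $I_s=dZ_s$ for all $s$, then $I^{\vee\vee}=dZ$. If $d\in A$ and $IA_s=dA_s$ for all $s$, then $(IA)^{\vee\vee}=dA$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) An element of $\bigcap_s Z_s$ is central and lies in $A$. Computing the trace in a basis of $A_s$ gives $\tr(A)\subseteq Z_s$ for every $s$.

(2) We use \eqref{E1.1.1}. If $a\in\bigcap_sM_s$ and $\varphi\in M^\vee$, then $\varphi(a)\in\bigcap_sZ_s=Z$. Conversely, let $a\in M^{\vee\vee}$, fix $s$, and let $\varphi$ be a coordinate function for a basis of $M_s$. As $M$ is finitely generated, $s^N\varphi\in M^\vee$ for some $N$, and so $\varphi(a)\in Z_s$. Thus all coordinates of $a$ lie in $Z_s$, that is, $a\in M_s$.

(3) Since $I_s$ is principal, both $I_s$ and $(IA)_s=I_sA_s$ are free. By (2), the two double duals are $\bigcap_sdZ_s=dZ$ and $\bigcap_sdA_s=dA$.
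\end{proof}

All the localizations we need have the form described in the next lemma.

\begin{lemma}
\label{lem1.4}
Let $B$ be obtained from a skew polynomial ring in $t,u_1,\dots,u_m$, whose parameters are roots of unity, by inverting the $u_i$. Let $C$ be its center, and let $\Lambda\subseteq\ZZ^{m+1}$ be the group of exponents of the central monomials of $B[t^{-1}]$. Choose a central monomial $\zeta$ whose $t$-exponent $f$ is positive and as small as possible. Then $B$ is free over $C$ of rank $w=[\ZZ^{m+1}:\Lambda]$, and
\[
\MD_v(B/C)=\zeta^{\max(0,\,v-w/f)}\,C\qquad(1\leq v\leq w).
\]
\end{lemma}

\begin{proof}
Write $e_\alpha=t^{\alpha_0}u_1^{\alpha_1}\cdots u_m^{\alpha_m}$, so that $e_\alpha e_\beta\in\kk^\times e_{\alpha+\beta}$. Conjugation by each generator multiplies $e_\alpha$ by a root of unity. Hence $C$ is spanned by the $e_\alpha$ with $\alpha\in\Lambda$ and $\alpha_0\geq0$, and these scalars embed $\ZZ^{m+1}/\Lambda$ as a finite subgroup of $(\kk^\times)^{m+1}$. Such a group has no element of order $\operatorname{char}\kk$, so $w\neq0$ in $\kk$.

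The map $\alpha\mapsto\alpha_0$ sends $\Lambda$ onto $f\ZZ$. We can therefore choose coset representatives $\alpha$ for $\Lambda$ with $0\leq\alpha_0<f$, and exactly $w/f$ of them have $\alpha_0=0$. If $\beta\in\alpha+\Lambda$ and $\beta_0\geq0$, then $\beta_0\geq\alpha_0$, whence $e_\beta\in Ce_\alpha$. So these $e_\alpha$ form a $C$-basis of $B$.

A central monomial $z$ has trace $wz$. Multiplication by a noncentral monomial moves every coset, so its trace is $0$. Thus row $\alpha$ of the Gram matrix has exactly one nonzero entry, in the column $\alpha'$ for which $\alpha+\alpha'\in\Lambda$. If $\alpha_0=0$, this entry has $t$-exponent $0$ and is a unit of $C$. Otherwise it has $t$-exponent $f$ and is a unit times $\zeta$. After permuting and rescaling, the Gram matrix becomes $\diag(1,\dots,1,\zeta,\dots,\zeta)$ with $w/f$ ones, and its minors give the formula.
\end{proof}

\section{Proof of Theorem \ref{thm0.2}}
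\label{sec2}

Let $W$ be a quantum GWA with center $Z$. For each $i$, the substitution
\begin{equation}
\label{E2.0.1}\tag{E2.0.1}
(x_i,\;y_i,\;q_i,\;h_i)\longmapsto(y_i,\;x_i,\;q_i^{-1},\;\sigma_i^{-1}(h_i))
\end{equation}
gives another presentation of $W$ as in Definition \ref{def0.1}, with the same $t$ and $n$. These substitutions act transitively on the set
\[
S=\{(u_1\cdots u_m)^n\mid u_i\in\{x_i,y_i\}\}.
\]
Let $B$ be the domain $\kk[t][x_1^{\pm1},\dots,x_m^{\pm1}]$ in which $x_it=q_itx_i$ and the $x_i$ commute with each other. Grade $W$ and $B$ by $\ZZ^m$, with $t$ in degree $0$, $x_i$ in degree the $i$th basis vector, and $\deg y_i=-\deg x_i$.

\begin{lemma}
\label{lem2.1}
\leavevmode
\begin{enumerate}
\item $W$ is a domain, it is module-finite over $Z$, and $Z$ contains $t^n$ and $S$. For $s=(x_1\cdots x_m)^n$ we have $W_s=B$.
\item $W=\bigcap_{s\in S}W_s$.
\end{enumerate}
\end{lemma}

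\begin{proof}
(1) For $\gamma\in\ZZ^m$, put $z^\gamma=\prod_{\gamma_i\geq0}x_i^{\gamma_i}\prod_{\gamma_i<0}y_i^{-\gamma_i}$. By the relations, the degree $\gamma$ part of $W$ is $\kk[t]z^\gamma$. Sending $t\mapsto t$, $x_i\mapsto x_i$, and $y_i\mapsto x_i^{-1}h_i$ respects the relations and defines a graded map $W\to B$. Each $z^\gamma$ has nonzero image in the domain $B$, so the map is injective.

The elements $t^n$ and $x_i^n$ are central in $B$, hence in $W$, and $y_i^n$ is central by \eqref{E2.0.1}. So $W$ is spanned over $Z$ by the $t^jz^\gamma$ with $0\leq j<n$ and all $|\gamma_i|<n$. Inverting $(x_1\cdots x_m)^n$ inverts every $x_i$, which gives $B$.

(2) The elements of $S$ are homogeneous, so each $W_s$ is a graded subring of $W[S^{-1}]$. It suffices to consider a homogeneous element $a$ of the intersection, of degree $\gamma$ say. Applying \eqref{E2.0.1} at $i$ changes the sign of $\gamma_i$, so we may assume that all $\gamma_i\geq0$. Then $a$ lies in the degree $\gamma$ part of $B$, which is $\kk[t]x_1^{\gamma_1}\cdots x_m^{\gamma_m}\subseteq W$.
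\end{proof}

\begin{theorem}
\label{thm2.2}
The algebra $W$ is reflexive of rank $n^2$ over $Z$, and $\tr(W)\subseteq Z$. For $p\geq1$ and $1\leq v\leq n^2$,
\[
\csr^{[p]}_v(W/Z)=\bar\csr^{[p]}_v(W/Z)=t^{np\max(0,\,v-n)}.
\]
In particular, $\csr(W/Z)=\bar\csr(W/Z)=t^{n^2(n-1)}$.
\end{theorem}

\begin{proof}
A monomial $t^jx_1^{\gamma_1}\cdots x_m^{\gamma_m}$ of $B[t^{-1}]$ is central exactly when $n\mid j$ and $\prod_iq_i^{\gamma_i}=1$. These conditions define subgroups of index $n$ in $\ZZ$ and in $\ZZ^m$. So Lemma \ref{lem1.4} applies to $B$ with $w=n^2$, $f=n$, and $\zeta=t^n$. By Lemma \ref{lem2.1}(1) and \eqref{E2.0.1}, every $W_s$ with $s\in S$ is free of rank $n^2$ over $Z_s$, and
\[
\MD_v(W_s/Z_s)=t^{n\max(0,\,v-n)}Z_s.
\]
Hypothesis \ref{hyp1.2} now holds by Lemma \ref{lem2.1}(2), and Lemma \ref{lem1.3} gives all the assertions.
\end{proof}

\begin{example}
\label{ex2.3}
Let $\operatorname{char}\kk\neq2$, let $q_1=\dots=q_m=-1$, and let the $h_i$ be any nonzero polynomials in $t^2$. For $m>1$ the orders are not coprime, and the center contains mixed monomials such as $x_1x_2$ and $x_1y_2$. The rank is $4$ and $\csr(W/Z)=t^4$ for every $m$.
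\end{example}

\section{Proof of Theorem \ref{thm0.4}}
\label{sec3}

Let $A=\kk_\bp[x_1,\dots,x_r]$ with all $p_{ij}$ roots of unity, and let $Z$ be its center. The exponents of the central Laurent monomials form the lattice
\[
\Lambda=\Big\{\alpha\in\ZZ^r\;\Big|\;\prod_jp_{ij}^{\alpha_j}=1\text{ for all }i\Big\}.
\]
Put $w=[\ZZ^r:\Lambda]$. Every $x_i^w$ is central, so $A$ is module-finite over $Z$. We include the higher discriminants in order to recover \cite[Theorem 4.6]{CGWZ1} in full.

\begin{theorem}
\label{thm3.1}
The algebra $A$ is reflexive of rank $w$ over $Z$, and $\tr(A)\subseteq Z$. For $p\geq1$ and $1\leq v\leq w$,
\[
\bar\csr^{[p]}_v(A/Z)=d:=\prod_{i=1}^rx_i^{p\max(0,\,f_iv-w)}.
\]
If $d$ is central, then also $\csr^{[p]}_v(A/Z)=d$. This is the case when $v=w$.
\end{theorem}

\begin{proof}
Let $s_i=\prod_{j\neq i}x_j^w$. The ring $A_{s_i}$ is spanned by the Laurent monomials whose $x_i$-exponent is nonnegative, so $A=\bigcap_iA_{s_i}$. Lemma \ref{lem1.4} applies to $A_{s_i}$ with $t=x_i$. Here $f=f_i$, because a power of $s_i$ clears the denominator of any central monomial. Thus Hypothesis \ref{hyp1.2} holds.

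Let $I=\MD_v(A/Z)^p$. By Lemma \ref{lem1.4}, $I_{s_i}$ is generated by a central monomial with the same $x_i$-exponent as the normal element $d$. The two differ by a unit of $A_{s_i}$, which is central if $d$ is. Now apply Lemma \ref{lem1.3}. When $v=w$, all exponents of $d$ are multiples of $w$, so $d$ is central.
\end{proof}

\begin{example}
\label{ex3.2}
Let $\operatorname{char}\kk\neq2$ and $(p_{12},p_{13},p_{23})=(-1,-1,1)$. Then $w=4$ and $(f_1,f_2,f_3)=(2,1,1)$. For $v=1,2,3,4$ we get $\bar\csr^{[1]}_v(A/Z)=1,1,x_1^2,x_1^4$. These are the greatest common divisors listed in \cite[Example 1.3(3)]{CPWZ2}.
\end{example}

\section{An application to cancellation}
\label{sec4}

Let $A=W_1\otimes_\kk\dots\otimes_\kk W_l$ be a tensor product of quantum GWAs. Write $t_j$, $n_j$, and $S_j$ for the data $t$, $n$, and $S$ of $W_j$, and put $w=\prod_jn_j^2$. We write $Z(-)$ for the center.

\begin{lemma}
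\label{lem4.1}
The algebra $E=A[X]$ satisfies Hypothesis \ref{hyp1.2}, has rank $w$ over its center, and has $\csr(E/Z(E))=d:=\prod_jt_j^{w(n_j-1)}$.
\end{lemma}

\begin{proof}
For $s=s_1\otimes\dots\otimes s_l$ with $s_j\in S_j$, we have
\[
E\subseteq E_s=(W_1)_{s_1}\otimes\dots\otimes(W_l)_{s_l}\otimes\kk[X].
\]
The right side is a localized skew polynomial ring, so $E$ is a domain. Finite intersections of subspaces commute with $\otimes_\kk$, so $E=\bigcap_sE_s$ by Lemma \ref{lem2.1}(2).

Centers also commute with $\otimes_\kk$. Hence $E$ is module-finite over $Z(E)$, and the tensor product of bases of the $(W_j)_{s_j}$ is a basis of $E_s$ over its center. Its Gram matrix is the Kronecker product of their Gram matrices. By the proof of Theorem \ref{thm2.2}, the determinant is a unit times $\prod_j\big(t_j^{n_j^2(n_j-1)}\big)^{w/n_j^2}=d$. Apply Lemma \ref{lem1.3}.
\end{proof}

\begin{theorem}
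\label{thm4.2}
If every $n_j>1$, then $A$ is cancellative.
\end{theorem}

\begin{proof}
Use a given isomorphism to write $E=A[X]=D[Y]$. We show that $D=A$. Since $E$ is a domain, degrees in $X$ and in $Y$ are additive. In particular, both factors of a nonzero product lying in $D$ belong to $D$.

We have $Z(E)=Z(D)[Y]$. Let $L$ be the fraction field of $Z(D)$, and choose an $L$-basis of $D\otimes_{Z(D)}L$ consisting of elements $b_i\in D$. It is also a basis of $E\otimes_{Z(E)}L(Y)$ over $L(Y)$, so it has $w$ elements and
\[
\Delta:=\det(\tr(b_ib_j))\in L\cap Z(E)=Z(D).
\]
By Lemma \ref{lem4.1}, $0\neq\MD(E/Z(E))\subseteq dZ(E)$. So the trace form is nondegenerate, and $\Delta$ is a nonzero multiple of $d$. It follows that every $t_j$ lies in $D$. The relations $x_iy_i=h_i\neq0$ in each $W_j$ then place the remaining generators of $A$ in $D$. Thus $A\subseteq D$.

Let $K$ be the fraction field of $Z(A)$. Since $Y$ is a nonzero element of $Z(E)=Z(A)[X]$, the space
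\[
D\otimes_{Z(A)}K\cong(E/YE)\otimes_{Z(A)}K\cong A_K[X]/(Y)
\]
is finite-dimensional over $K$. So the powers of any $b\in D$ are linearly dependent over $Z(A)$. This is impossible if $b$ has positive degree in $X$. Hence $D\subseteq A$.
\end{proof}

\end{document}
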